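\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\Bg{\mathbf g}
\def\Ge{\varepsilon}
\newcommand{\cmod}[1]{\overline{M}_{#1}}
\newcommand{\chur}{\overline{H}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmquote}{Theorem}
\renewcommand{\thethmquote}{\Alph{thmquote}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Chow groups of the moduli spaces of covers of weighted pointed stable curves of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hurwitz space of simply branched covers of $\P^1$ of degree $d$ and genus
$g$, with labeled branch points, is a finite cover of $M_{0,n}$. We show that
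its smooth projective models carry nonzero holomorphic forms of positive degree,
and that its Chow ring has uncountable dimension, unless $d=2$ or $(d,g)=(3,0)$.
We also show that the isomorphism between the Chow groups and the homology
groups of Hassett's spaces of genus zero extends to all spaces of $G$-covers if
and only if the finite group $G$ is abelian. The forms are obtained from
permutations of the branch points which fix no admissible cover.
\end{abstract}

\section{Introduction}

The moduli space $M_{0,n}$ of $n$ labeled points on the line has a smooth
projective compactification $\cmod{\cA}$ for each weight datum $\cA$ in the
sense of Hassett \cite{has}. Algebraic cycles on these spaces are well
understood. The strata span the homology, and the cycle map from the Chow groups
to homology is an isomorphism. For $\cmod{0,n}$ this is due to Keel \cite{ke},
and the relations between the strata were found by Kontsevich and Manin
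\cite{km}. Losev and Manin \cite{lm} treated a second chamber of weights, and
Ceyhan \cite{c} treated all weights.

The spaces closest to $M_{0,n}$ are its finite covers which parameterize
branched covers of the line. The classical one is the Hurwitz space $H_{d,g}$ of
connected simply branched covers of degree $d$ and genus $g$, with
$n=2d+2g-2$ labeled branch points. Harris and Mumford compactified it by
admissible covers \cite{hm}, and Deopurkar introduced weights into this
construction \cite{deo}.

For the quotient $H_{d,g}/S_n$ in low degree, the known results resemble those
for $M_{0,n}$. Its rational Chow groups of positive codimension vanish for
$d=3$, and they vanish in a range growing with $g$ for $d=4,5$ \cite{pv,cl}. For
$d=3$, strata span the Chow group of codimension two of its compactification
\cite{chlll}. On the other hand, Farkas and Mullane \cite{fm} showed that the
canonical class of the stack of admissible covers with labeled branch points is
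big in a wide range. Such positivity does not by itself produce holomorphic
forms or large Chow groups; see \cite{la} for the same difficulty in the case of
$\cmod{g,n}$.

In this note, we determine all pairs $(d,g)$ for which the isomorphism between
Chow groups and homology extends to Hurwitz spaces. It extends for $d=2$ and for
$(d,g)=(3,0)$, where the compactified Hurwitz space is $\cmod{\cA}$ or $\P^1$.
In {\it every other case}, the smooth projective models of $H_{d,g}$ carry a
nonzero holomorphic form of positive degree (Theorem \ref{thm_simple}).
Consequently, their groups of zero cycles have uncountable dimension, and so
does the Chow ring of the open variety $H_{d,g}$. The cycle map is then neither
injective nor surjective, for any choice of weights (Corollary \ref{cor_chow}).
We give a criterion for other types of ramification (Theorem
\ref{thm_general}). Finally, we prove that the isomorphism holds for all spaces
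of $G$-covers exactly when $G$ is abelian (Theorem \ref{thm_groups}).

Our method uses neither the homology of the strata nor the canonical class. We
find a permutation of the branch points which acts without fixed points on the
{\it whole} space of admissible covers. The holomorphic Lefschetz formula then
produces a form. This last step is classical, and is close to Serre's proof that
unirational varieties are simply connected \cite{se}. The method has two
limitations. It does not give the degrees of the forms or their number, and it
produces no forms on $H_{d,g}/S_n$.

We work over $\C$. Chow groups $A_*$ and homology groups have rational
coefficients unless we specify otherwise.

{\bf Plan of this paper:} Section \ref{sec_moduli} recalls the moduli spaces of
covers and their compactifications. In Section \ref{sec_fixed}, we study the
action of the symmetric group and construct permutations without fixed points.
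Section \ref{sec_forms} relates fixed points, holomorphic forms and Chow groups.
The main results are stated and proved in Section \ref{sec_main}.

\section{Covers of weighted pointed curves and their moduli}
\label{sec_moduli}

Here we fix our notation and quote the two results on moduli spaces that we
need.

\subsection{The moduli problem}

Let $G$ be a finite group and let $n\geq 3$. As $(z_1,\dots,z_n)$ varies in
$M_{0,n}$, the conjugacy classes of homomorphisms
\[
\pi_1(\P^1\setminus\{z_1,\dots,z_n\})\to G
\]
form a finite \'etale cover $H_n(G)\to M_{0,n}$. The symmetric group $S_n$ acts
on $H_n(G)$ by relabeling the points.

Fix points $w_1,\dots,w_n$ in the plane and a standard system of loops around
them. A {\it labeled tuple} is a sequence $((i_1,g_1),\dots,(i_n,g_n))$, where
$(i_1,\dots,i_n)$ is an ordering of $\{1,\dots,n\}$ and $g_1\cdots g_n=1$ in
$G$. It determines the point of $H_n(G)$ with $z_{i_k}=w_k$ and monodromy $g_k$
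around $w_k$. Exchanging two neighboring points by a half turn gives the
{\it move}
\begin{equation}
\label{eqn_move}
\dots,(i,x),(j,y),\dots\ \longleftrightarrow\ \dots,(j,xyx^{-1}),(i,x),\dots
\end{equation}
Two labeled tuples lie in the same component of $H_n(G)$ if and only if they are
related by moves and simultaneous conjugation. For $\Bg=(g_1,\dots,g_n)$, we
write $H(\Bg)$ for the component containing $((1,g_1),\dots,(n,g_n))$.

When $G=S_d$, the points of $H_n(G)$ are the isomorphism classes of covers of
degree $d$ which are unramified outside the $z_i$. The cover is connected if and
only if $\Bg$ is {\it transitive}, i.e., its entries generate a transitive
subgroup. For $x\in S_d$, we put
\[
r(x)=d-(\text{the number of cycles of }x).
\]
Throughout, fixed points of a permutation count as cycles.

The {\it Hurwitz space} $H_{d,g}\subset H_n(S_d)$, where $n=2d+2g-2\geq 4$, is
the locus of transitive tuples of transpositions. It is irreducible. Indeed, by
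the theorem of Clebsch and Hurwitz (see \cite{fu}), moves and conjugation bring
any such tuple to the form
\[
\underbrace{(12),\dots,(12)}_{2g+2},(23),(23),\dots,(d-1\ d),(d-1\ d)
\]
with some labeling. Two neighboring labels can then be exchanged without
changing the entries. This takes one move if the two entries are equal, and
three moves otherwise.

\subsection{Weighted compactifications}

A {\it weight datum} is a sequence $\cA=(m_1,\dots,m_n)$ of rational numbers in
$(0,1]$ whose sum exceeds $2$. Hassett's space $\cmod{\cA}$ is a smooth
projective variety containing $M_{0,n}$ as a dense open subset \cite{has}.

\begin{thmquote}[Ceyhan, \cite{c}]
\label{thm_ceyhan}
For every $\cA$, the classes of the closed strata span $H_*(\cmod{\cA})$, and
the cycle map $A_*(\cmod{\cA})\to H_*(\cmod{\cA})$ is an isomorphism.
\end{thmquote}

If $H$ is a union of components of $H_n(G)$, we denote by $\chur_{\cA}$ the
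normalization of $\cmod{\cA}$ in $H$. It is projective and contains $H$ as a
dense open subset. For $\cA=(1,\dots,1)$, we simply write $\chur$. Every
permutation which preserves $H$ acts on $\chur$.

\subsection{Admissible covers}

Let $(P;z_1,\dots,z_n)$ be a stable pointed curve of genus zero. An
{\it admissible cover} of degree $d$ is a finite morphism $f:C\to P$ from a
nodal curve such that
\begin{itemize}
\item the nodes of $C$ are exactly the preimages of the nodes of $P$;
\item $f$ is \'etale of degree $d$ over the unlabeled smooth points of $P$;
\item at each node, $f$ has the local form $(x,y)\mapsto(x^e,y^e)$ for some
$e\geq 1$.
\end{itemize}

\begin{thmquote}[Harris--Mumford \cite{hm}, Abramovich--Corti--Vistoli \cite{acv}]
\label{thm_adm}
Let $H=H(\Bg)\subset H_n(S_d)$, with $\Bg$ transitive. Each point of $\chur$
determines an admissible cover $f:C\to(P;z_1,\dots,z_n)$ of degree $d$ up to
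isomorphism, compatibly with relabeling. The curve $C$ is connected, and
$f^{-1}(z_i)$ consists of $d-r(g_i)$ points.
\end{thmquote}

In the language of \cite[Sections 3 and 4]{acv}, $\chur$ is the coarse moduli
space of a component of the stack of balanced twisted $S_d$-covers, and this
stack is the normalization of the stack of admissible covers.

\section{Permutations of the branch points}
\label{sec_fixed}

We first show that a symmetric admissible cover must have many orbits of branch
points. Then we construct permutations with fewer orbits.

Fix $d\geq 2$. We call a positive integer {\it rough} if it has no prime factor
$\leq d$. Thus $1$ is rough, and all rough integers are odd. Let $Q$ be the
product of the primes $\leq d$.

\subsection{Quotients of admissible covers}

\begin{prop}
\label{prop_fixed}
Let $H=H(\Bg)\subset H_n(S_d)$, with $\Bg$ transitive. Let $\sigma\in S_n$ be a
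permutation of rough order which preserves $H$, and let
$I\subset\{1,\dots,n\}$ contain one label from each cycle of $\sigma$. If
$\sigma$ has a fixed point on $\chur$, then
\[
\sum_{i\in I} r(g_i)\geq 2d-2.
\]
\end{prop}

\begin{proof}
Let $m$ be the order of $\sigma$, and let $f:C\to P$ be the admissible cover
attached to a fixed point. There are automorphisms $\alpha$ of $P$ and $\beta$
of $C$ such that $f\beta=\alpha f$ and $\alpha(z_i)=z_{\sigma(i)}$.

\paragraph*{Step 1.} We make $\Z/m$ act on the cover. A stable pointed curve of
genus zero has no nontrivial automorphisms, so $\alpha^m=1$ and
$\beta^m\in\operatorname{Aut}(C/P)$. An element of $\operatorname{Aut}(C/P)$ is
determined by its action on one general fiber over each component of $P$. Hence
this group embeds in a product of copies of $S_d$, and $\beta^{m\cdot d!}=1$.
Since $m$ is prime to $d!$, we can choose $e$ with $e\equiv1\pmod m$ and
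$e\equiv0\pmod{d!}$. After replacing $\beta$ by $\beta^e$, we still have
$f\beta=\alpha f$, and now $\beta^m=1$. Thus $\Gamma=\Z/m$ acts on $C$ and $P$,
and we obtain a finite morphism
\[
f':C'=C/\Gamma\to P'=P/\Gamma .
\]

\paragraph*{Step 2.} We describe the quotient. As $m$ is odd, no element of
$\Gamma$ exchanges the two branches of a node. The stabilizer of a node thus
acts diagonally in suitable local coordinates $x,y$. Its invariants in
$\C[[x,y]]/(xy)$ are the power series in $x^s$ and $y^t$, for some $s,t\geq 1$.
Therefore nodes map to nodes, and smooth points map to smooth points. The curves
$C'$ and $P'$ are connected and nodal. The arithmetic genus of $P'$ is zero,
because $H^1(\cO_{P'})=H^1(\cO_P)^\Gamma=0$.

For $x\in P$, the fiber of $f'$ over the image of $x$ is $f^{-1}(x)/\Gamma_x$,
where $\Gamma_x$ is the stabilizer of $x$. The set $f^{-1}(x)$ has at most $d$
elements, and the order of $\Gamma_x$ is prime to $d!$. So $\Gamma_x$ acts
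trivially on it. Hence $f'$ has $d$ points over each smooth point of $P'$,
except over the images of the $z_i$, $i\in I$, where it has $d-r(g_i)$ points.

\paragraph*{Step 3.} We compare Euler characteristics. The smooth locus of a
connected projective nodal curve of arithmetic genus $h$ has Euler
characteristic $2-2h$. The smooth locus of $C'$ is the preimage of that of $P'$.
If $h$ is the arithmetic genus of $C'$, Step 2 gives
\[
2-2h=2d-\sum_{i\in I}r(g_i).
\]
The statement follows from $h\geq0$.
\end{proof}

For $H_{d,g}$, all $r(g_i)$ are equal to $1$. So a permutation of rough order
with fewer than $2d-2$ cycles has no fixed point.

\begin{exa}
Let $d=3$. A permutation with two cycles whose lengths are prime to $6$ has no
fixed point. For $n=6,8,10,12$, we can take the cycle types $(5,1)$, $(7,1)$,
$(5,5)$, $(11,1)$. No such type exists for $n=4$, which is the exceptional case
$(d,g)=(3,0)$.
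\end{exa}

\subsection{Permutations with few cycles}

We use two standard estimates. The first is $Q<4^d$. The second is Nagura's
theorem \cite{na}: for every integer $x\geq25$, there is a prime strictly
between $x$ and $6x/5$.

\begin{lem}
\label{lem_rough}
\begin{enumerate}
\item Every even integer $n>Q$ is a sum of two rough integers. Every odd integer
$n>Q+1$ is a sum of three rough integers.
\item If $d\geq3$, every even integer $n\geq 6$ is a sum of fewer than $2d-2$
rough integers.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $n$ be even. Modulo each prime $\ell\leq d$, there is a residue
different from $0$ and $n$; for $\ell=2$ this uses the parity of $n$. The
Chinese remainder theorem gives an integer $1\leq a\leq Q$ with these residues.
Then $a$ and $n-a$ are rough. If $n$ is odd, apply this to $n-1$.

(2) By (1), we may assume $n\leq Q$. For $d=3,4$, this leaves only $6=5+1$. Let
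$d\geq5$, and let $p\geq7$ be the least prime greater than $d$.

Put $n_0=n$. As long as $n_j\geq p$, subtract from $n_j$ the largest prime not
exceeding it, and call the result $n_{j+1}$. All these primes are rough. The
process stops after $t$ steps with a remainder $s=n_t\leq p-1$. Writing $s$ as a
sum of ones, we express $n$ as a sum of $t+s$ rough integers.

If $n_j\geq30$, Nagura's theorem for $x=\lfloor 5n_j/6\rfloor$ gives
$n_{j+1}<n_j/6$. If $n_j<30$, then $n_{j+1}\leq5$, since consecutive primes up
to $31$ differ by at most $6$. It follows that
\begin{equation}
\label{eqn_decay}
n_j\leq Q/6^j\quad\text{whenever } n_j\geq6 .
\end{equation}
The function $\phi(x)=x+\log_6(Q/x)$ is increasing for $x\geq1$. If $s\geq6$,
then (\ref{eqn_decay}) for $j=t$ gives $t+s\leq\phi(s)$. If $s\leq5$, then
$t\geq1$, and (\ref{eqn_decay}) for $j=t-1$ gives $t+s\leq\phi(6)$. In both
cases,
\[
t+s\leq\phi(p-1).
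\]

It remains to check that $\phi(p-1)<2d-2$. For $d\geq25$, we have
$25\leq p-1<6d/5-1$. Since $\log_64<4/5$, we get
\[
\phi(p-1)<\left(\frac{6d}5-1\right)+\left(\frac{4d}5-1\right)=2d-2 .
\]
For $d<25$, it is enough to consider prime $d$, since $p$ and $Q$ depend only on
the largest prime $\leq d$. The table gives a strict upper bound for $\phi(p-1)$
in each case.
\[
\begin{array}{c|ccccccc}
d&5&7&11&13&17&19&23\\ \hline
Q&30&210&2310&30030&510510&9699690&223092870\\
p-1&6&10&12&16&18&22&28\\
\text{bound}&7&12&15&21&24&30&37\\
2d-2&8&12&20&24&32&36&44
\end{array}
\]
This completes the proof.
\end{proof}

\subsection{Permutations preserving a component}

For other types of ramification, we need to know that our permutation preserves
the given component. The following argument is of the type introduced by Conway
and Parker; see the appendix of \cite{fv}.

\begin{lem}
\label{lem_component}
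Let $K$ be the group generated by the entries of $\Bg$, let $c$ be a conjugacy
class of $K$, and let $J=\{i\mid g_i\in c\}$. If $|J|>|K|^2$, then every
permutation of $J$ preserves $H(\Bg)$.
\end{lem}

\begin{proof}
Moves change neither the group $K$ nor the $K$-conjugacy class attached to a
label. If some labeled tuple in $H(\Bg)$ has neighbors $(i,x),(j,x)$ with the
same entry, then (\ref{eqn_move}) shows that the transposition $(i\,j)$
preserves $H(\Bg)$.

Some $x\in c$ occurs more than $|K|$ times in $\Bg$. A copy of $x$ can be moved
past any other entry, which is then conjugated by $x^{\pm1}$. In this way, we
collect $|K|$ copies of $x$ in a block. At least one copy remains outside, so
the entries outside the block generate $K$.

The block can pass an entry $y$ in two ways, both of which leave $y$ unchanged.
In the first, the block is unchanged as well; here we use $x^{|K|}=1$. In the
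second, each entry of the block is conjugated by $y^{\pm1}$. Hence we can put
the block at any position, and replace $x$ in it by any element of $c$, without
changing the other entries or the order of the labels in the block.

Let $i$ be the last label of the block. For each $j\in J$ outside the block, we
can thus make $i$ and $j$ neighbors with equal entries. The transpositions
$(i\,j)$, together with those of neighboring labels inside the block, generate
all permutations of $J$.
\end{proof}

\section{Holomorphic forms and algebraic cycles}
\label{sec_forms}

We say that an irreducible variety {\it carries a form} if a smooth projective
variety birational to it has a nonzero holomorphic $p$-form for some $p>0$. This
does not depend on the smooth projective model. An irreducible variety which
dominates a variety carrying a form also carries a form.

\subsection{Automorphisms without fixed points}

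\begin{lem}
\label{lem_lefschetz}
An irreducible projective variety $Y$ with an automorphism $\sigma$ of finite
order and without fixed points carries a form.
\end{lem}

\begin{proof}
Take a $\sigma$-equivariant projective resolution $X\to Y$
\cite[Chapter 3]{ko}. Then $\sigma$ has no fixed point on $X$, and the
holomorphic Lefschetz formula \cite{ab} reads
\[
\sum_{p\geq0}(-1)^p\operatorname{tr}\bigl(\sigma^*\mid H^p(X,\cO_X)\bigr)=0 .
\]
The term with $p=0$ equals $1$. So $H^p(X,\cO_X)\neq0$ for some $p>0$, and
$H^0(X,\Omega^p_X)\neq0$ by Hodge symmetry.
\end{proof}

\subsection{Consequences for the cycle map}

The next statement is a standard consequence of the ideas of Mumford \cite{mu}
and of Bloch and Srinivas \cite{bs}; compare \cite{to} and
\cite[Section 2]{la}. We include a proof, since we need it for open and singular
varieties.

\begin{prop}
\label{prop_chow}
Let $Y$ be an irreducible variety which carries a form.
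\begin{enumerate}
\item The dimension of $A_*(Y)$ is uncountable.
\item If $Y$ is smooth and projective, the dimension of $A_0(Y)$ is uncountable.
\item If $Y$ is projective, algebraic cycles do not span $H_*(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a smooth projective model of $Y$, and let $U$ be a common dense open
subset. Let $\omega\neq0$ be a class of type $(p,0)$ on $X$, with $p>0$. The
kernel of $H^*(X,\C)\to H^*(U,\C)$ is spanned by Gysin images from resolutions
of the components of $X\setminus U$ \cite[8.2.8]{de}. These images have no
component of type $(p,0)$, and neither do the classes of algebraic cycles.
Therefore
\begin{equation}
\label{eqn_nonalg}
\omega|_U\ \text{is not a complex linear combination of cycle classes.}
\end{equation}
In particular, $\omega|_U\neq0$.

(1) Suppose that $A_*(Y)$ is countable. Then so is its quotient $A_*(U)$. Choose
a countable algebraically closed field $k\subset\C$ over which $X$, $U$ and
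generators of $A_*(U)$ are defined. For an irreducible subvariety
$Z\subset X_k$, embed $k(Z)$ in $\C$ over $k$, and consider
\[
A_*(U_k)\to A_*(U_{k(Z)})\to A_*(U).
\]
The composite is onto. The second map is injective, as is every extension of
scalars on rational Chow groups \cite[Appendix to Lecture 1]{bl}. So the first
map is onto. Hence every class on $Z\times U_k$ is the sum of a class
$[Z]\times w$ and a class supported over a proper closed subset of $Z$. By
induction on $\dim Z$, products of cycles span $A_*(X_k\times U_k)$. Applying
this to the diagonal, we obtain
\[
[\Delta]=\sum_i a_i\,[Z_i\times W_i]+R\quad\text{in }A_*(X\times X),
\]
where $R$ is supported on $X\times(X\setminus U)$.

Let both sides act on $\omega$ as correspondences from the first factor to the
second. The product $Z_i\times W_i$ gives $(\int_{Z_i}\omega)[W_i]$, which is
zero because of the type of $\omega$. The class $R_*\omega$ restricts to zero on
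$U$. So $\omega|_U=0$, which contradicts (\ref{eqn_nonalg}).

(2) Take $X=Y$, and suppose that $A_0(X)$ is countable. The same argument,
applied to the generic point of $X$ only, gives $[\Delta]=z\times[X]+R$. Here
$z$ is a zero cycle, and $R$ is supported on $X\times(X\setminus U)$ for some
dense open subset $U$. We conclude as before.

(3) Choose $X$ with a morphism to $Y$ which is an isomorphism over $U$. The
push-forward of $\omega\cap[X]$ lies in $H_*(Y,\C)$. Its restriction to the
Borel--Moore homology of $U$ is dual to $\omega|_U$. By (\ref{eqn_nonalg}), it
is not a combination of cycle classes.
\end{proof}

\section{Chow groups of the spaces of covers}
\label{sec_main}

We now combine the two previous sections.

\subsection{Simply branched covers}

\begin{thm}
\label{thm_simple}
Let $d\geq2$, $g\geq0$ and $n=2d+2g-2\geq4$. The Hurwitz space $H_{d,g}$ carries
a form if and only if $d\geq3$ and $(d,g)\neq(3,0)$.
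\end{thm}

\begin{proof}
If $d=2$, then $H_{d,g}=M_{0,n}$ is rational.

Let $(d,g)=(3,0)$. Up to conjugation, there are four transitive tuples
$(g_1,\dots,g_4)$ of transpositions with product $1$. One has $g_1=g_2$ and is
fixed by the full twist of the first two points. The other three are permuted
cyclically by this twist. By symmetry, $H_{3,0}$ is a connected cover of
$M_{0,4}$ of degree $4$, with ramification $(3,1)$ over each of the three
boundary points. By the Riemann--Hurwitz formula, it is a rational curve.

In all other cases, $d\geq3$ and $n\geq6$. By Lemma \ref{lem_rough} (2), there
is a permutation $\sigma\in S_n$ with fewer than $2d-2$ cycles, all of rough
length. Its order is rough, and it preserves the irreducible variety
$H=H_{d,g}$. By Proposition \ref{prop_fixed}, it has no fixed point on $\chur$.
Lemma \ref{lem_lefschetz} gives the form.
\end{proof}

\begin{cor}
\label{cor_chow}
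Let $H=H_{d,g}$, and let $\cA$ be any weight datum. If $d=2$ or $(d,g)=(3,0)$,
the cycle map
\[
A_*(\chur_\cA)\to H_*(\chur_\cA)
\]
is an isomorphism. In all other cases,
\begin{enumerate}
\item this map is not onto, and its kernel has uncountable dimension;
\item the Chow ring of $H_{d,g}$ has uncountable dimension;
\item $A_0(X)$ has uncountable dimension for every smooth projective model $X$
of $H_{d,g}$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first two cases, $\chur_\cA$ is $\cmod{\cA}$ or $\P^1$, and Theorem
\ref{thm_ceyhan} applies. The rest follows from Theorem \ref{thm_simple} and
Proposition \ref{prop_chow}.
\end{proof}

\begin{rem}
For $(d,g)=(3,1)$, the existence of a form also follows from work of Barth and
Nieto. A point of $H_{3,1}$ is a curve of genus two with labeled Weierstrass
points and a subgroup of order $3$ in its Jacobian. The corresponding triple
cover of the Jacobian is a $(1,3)$-polarized abelian surface with a level $2$
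structure. So $H_{3,1}$ dominates the moduli space of such surfaces, which has a
Calabi--Yau model \cite{bn}.
\end{rem}

\subsection{Other types of ramification}

\begin{thm}
\label{thm_general}
Let $d\geq 2$, and let $\Bg$ be a tuple with product $1$ which generates a
transitive subgroup $K\subset S_d$. Let $c_1,\dots,c_s$ be the conjugacy classes
of $K$ occurring in $\Bg$, and assume that their multiplicities $n_j$ all exceed
$\max(|K|^2,Q+1)$. Put $k_j=2$ if $n_j$ is even, and $k_j=3$ if $n_j$ is odd. If
\[
\sum_{j=1}^s k_j\,r(c_j)<2d-2,
\]
then $H(\Bg)\subset H_n(S_d)$ carries a form.
\end{thm}

\begin{proof}
By Lemma \ref{lem_rough} (1), there is a permutation $\sigma$ which permutes the
labels of class $c_j$ in $k_j$ cycles of rough length, for each $j$. It
preserves $H(\Bg)$ by Lemma \ref{lem_component}. Now apply Proposition
\ref{prop_fixed} and Lemma \ref{lem_lefschetz}.
\end{proof}

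For instance, the theorem applies to all sufficiently long transitive tuples of
$3$-cycles in degree $d\geq5$.

\subsection{Covers with a given group}

\begin{thm}
\label{thm_groups}
Let $G$ be a finite group and let $H=H_n(G)$.
\begin{enumerate}
\item If $G$ is abelian, the cycle map $A_*(\chur_\cA)\to H_*(\chur_\cA)$ is an
isomorphism for all $n$ and all $\cA$.
\item If $G$ is not abelian and $n$ is sufficiently large, some component of $H$
carries a form. For every $\cA$, the cycle map is then not onto, and its kernel
has uncountable dimension.
\end{enumerate}
\end{thm}

\begin{proof}
If $G$ is abelian, moves do not change the entry attached to a label. So
$\chur_\cA$ is a disjoint union of copies of $\cmod{\cA}$, and (1) follows from
Theorem \ref{thm_ceyhan}.

For (2), it is enough to find one tuple $\Bg$ such that $H(\Bg)$ carries a form.
Indeed, $H(\Bg,1,\dots,1)$ dominates $H(\Bg)$, and Proposition \ref{prop_chow}
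gives the statement on the cycle map.

\paragraph*{Case 1: $G$ is not nilpotent.} Let $K\subset G$ be a minimal
non-nilpotent subgroup. By Schmidt's theorem \cite[9.1.9]{ro}, $K$ is the
product of a normal Sylow subgroup and a cyclic Sylow subgroup
$\langle y\rangle$. The conjugates of $y$ generate $K$. Otherwise they would
generate a nilpotent normal subgroup with Sylow subgroup $\langle y\rangle$.
Then $\langle y\rangle$ would be normal in $K$, and $K$ would be nilpotent.

Embed $K$ in $S_d$, $d=|K|$, by the regular representation. Since $K$ is not
cyclic, $y$ has at least two cycles, so $2r(y)<2d-2$. Let $\Bg$ be the tuple
which lists each $K$-conjugate of $y$ a large number of times in succession,
this number being a multiple of $2|K|$. By Theorem \ref{thm_general}, the
component of $\Bg$ in $H_n(S_d)$ carries a form. The component of $\Bg$ in
$H_n(G)$ dominates it, by the map which sends a $G$-cover to the isomorphism
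class of any one of its connected components.

\paragraph*{Case 2: $G$ is nilpotent.} Here we write down a form. Choose $a$ in
the second center of $G$, and $b$ not commuting with $a$. Then $bab^{-1}=au$
with $u\neq1$ central. After replacing $a$ by a power, we may assume that $u$
has prime order $\ell$. Put
\[
\Bg=(a,a,a^{-1},a^{-1},b,b,b^{-1},b^{-1}),
\]
and let $\Ge_i=\pm1$ be the exponent of the $i$-th entry.

The commutator subgroup of $\langle a,b\rangle$ is the central subgroup
$\langle u\rangle$. So a pure braid multiplies each $g_i$ by a power $u^{e_i}$,
and $e=e_1+e_2+e_3+e_4$ is a homomorphism from the pure braid group to $\Z/\ell$.
With a suitable orientation, the full twist of the points $i$ and $j$ conjugates
$g_i$ and $g_j$ by elements congruent to $g_ig_j$ modulo commutators. It
conjugates the other entries by commutators. Hence $e$ takes the value
$\Ge_i\Ge_j$ on this twist if $i\leq4<j$, and it vanishes on the remaining
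twists.

Suppose that a pure braid sends $\Bg$ to a conjugate $h\Bg h^{-1}$, with
$h\in G$. Then $hah^{-1}=au^{e_1}$, so $e_i=\Ge_ie_1$ for $i\leq4$, and $e=0$.
Therefore $H(\Bg)$ dominates the connected cyclic cover $Y$ of $M_{0,8}$ given
by
\[
w^\ell=\prod_{i\leq4<j}(z_i-z_j)^{\Ge_i\Ge_j}.
\]

For $i\leq4<j$, let $\mu_{ij}$ be the fractional part of
$\Ge_i\Ge_j\lfloor\ell/2\rfloor/\ell$. Then $1/3\leq\mu_{ij}\leq2/3$, and the
four numbers $\mu_{ij}$ involving any given label add up to $2$. Consequently,
\[
\prod_{i\leq4<j}(z_i-z_j)^{-\mu_{ij}}\ dz_1\wedge\dots\wedge dz_8
\]
is invariant under infinitesimal M\"obius transformations. Its contraction with
a basis of $\mathfrak{sl}_2$ is a multivalued $5$-form $\omega$ on $M_{0,8}$,
without zeros or poles, which becomes single valued on $Y$.

Each boundary divisor of $\cmod{0,8}$ is given by the collision of a set $S$ of
$2$, $3$ or $4$ points. Let $\mu(S)$ be the sum of the $\mu_{ij}$ with
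$i,j\in S$. This sum has at most $1$, $2$ or $4$ terms respectively, so
$\mu(S)<|S|-1$. Near a general point of the divisor, fix three points outside
$S$. Write $z_i=v+tv_i$ for $i\in S$, with two of the $v_i$ equal to $0$ and
$1$. Then $t$ is a local equation of the divisor, and the order of $\omega$
along it is
\[
|S|-2-\mu(S)>-1 .
\]
As the boundary has normal crossings, $\omega$ is square integrable. A square
integrable holomorphic form of top degree extends holomorphically to every
smooth compactification. So $Y$ carries a form, and so does $H(\Bg)$.
\end{proof}

\end{document}
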